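\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\usepackage[margin=1.3in,footskip=0.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wri}{\operatorname{wr}}

\title[A short proof that $HF=ECH$ preserves the grading]{A short proof that the Colin--Ghiggini--Honda isomorphism preserves the absolute grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heegaard Floer homology and embedded contact homology are both graded by homotopy classes of oriented 2-plane fields. Ramos proved that the isomorphism of Colin, Ghiggini and Honda respects these gradings. We give a short topological proof of his theorem. It applies directly to the chain map for the plus version, and uses neither the hat versions nor Seiberg--Witten cobordism maps.
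\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Y$ is a closed connected oriented three-manifold. Its Heegaard Floer homology, due to Ozsv\'ath and Szab\'o~\cite{OS}, is computed from a Heegaard diagram. Its embedded contact homology (ECH), due to Hutchings~\cite{notes}, is computed from a contact form. An open book provides both kinds of data, and Colin, Ghiggini and Honda~\cite{cgh1,cgh2,cgh3} used this to construct an isomorphism $\Phi:HF^+(-Y)\to ECH(Y)$ over $\Z/2$.

Both groups split according to homotopy classes of oriented 2-plane fields, or equivalently according to the set $\Vect(Y)$ of homotopy classes of nonvanishing vector fields. The splitting of Heegaard Floer homology is due to Huang and Ramos~\cite{hr}. That of ECH is due to Hutchings~\cite{ir}, and Cristofaro-Gardiner~\cite{dan} showed that it is independent of the contact form. We give a new proof of the following result.

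\begin{theorem}[Ramos~\cite{ramos}]\label{mainthm}
For every $\rho\in\Vect(Y)$, the Colin--Ghiggini--Honda isomorphism satisfies $\Phi(HF^+_\rho(-Y))=ECH_\rho(Y)$.
\end{theorem}

The proof in~\cite{ramos} passes to the hat versions, where the isomorphism is a composition of three maps. For the middle map, Ramos associates a closed braid to each Heegaard Floer generator and compares framings by the Pontryagin--Thom construction. The last map requires ECH groups relative to a boundary, a direct limit over contact forms, and a grading property of filtered cobordism maps, which he obtains from Seiberg--Witten theory.

We keep Ramos's idea of applying the Pontryagin--Thom construction to a closed braid, and make two simplifications. First, we work in the cobordism that defines $\Phi$ itself. Up to thin bigons and copies of the Heegaard surface, every relevant homology class in it comes from $[-1,1]\times Y$. This makes the hat versions and the three maps unnecessary. Second, we compute the Heegaard Floer grading from the Morse function $h\sin\theta$, where $h$ is a Morse function on the page and $\theta$ is the angle of the open book. Such functions are a familiar way to pass from an open book to a Heegaard splitting. Here they give a formula for the Huang--Ramos vector field, from which the braid and its framing can be read off.

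Section~\ref{sec:abs} recalls the two gradings. In Section~\ref{sec:iso} we describe $\Phi$, write down the vector field, and prove Theorem~\ref{mainthm} at the chain level.

\section{The two absolute gradings}\label{sec:abs}

The group $\Z$ acts on $\Vect(Y)$, with $1$ adding a right-handed twist to the Pontryagin framing. This is the convention of~\cite[\S3.1]{ir} for $Y$ and that of~\cite[\S2]{hr} for $-Y$.

\subsection{The Heegaard Floer grading}\label{sec:hf}

We follow~\cite[\S2.1]{hr}. Consider a Heegaard diagram on a surface $\Sigma$ with basepoint $z$, induced by a Morse function with one minimum and one maximum and by a gradient-like vector field $V$. The complex $CF^+$ is generated by pairs $[\bx,n]$, where $n\ge0$ and $\bx=\{x_j\}$ is a tuple of intersection points with one point on each curve. The closures of the flow lines through $x_j$ and $z$ have disjoint neighborhoods $B_j$ and $B_0$. We choose $V$ and identify these with the unit ball in $\C\times\R$, with coordinates $(w,t)$, so that
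\begin{equation}\label{eq:models}
V=(-\bar w,\,1-2t^2)\ \text{ on }B_j\ (j\geq 1),\qquad V=(-2tw,\,1-2t^2)\ \text{ on }B_0.
\end{equation}
These models are invariant under rescaling $w$, so the balls can be as thin as we like.

In each ball, replace $1-2t^2$ by $2|w|^2-1$. The only zeros that remain form the circle $\{|w|^2=1/2,\ t=0\}\subset B_0$. Remove them by adding $\chi\cdot(iw,0)$, where $\chi\ge0$ is a bump function around that circle. (The sense of this rotation is specified in \S\ref{sec:ob}.) Call the resulting field $V^\bx$, and set
\[
\gr(\bx)=[V^\bx],\qquad \gr([\bx,n])=\gr(\bx)+2n.
\]
By~\cite[Theorem 1.1]{hr}, this is independent of the choices and refines the relative Maslov grading.

The construction needs the curves to be transverse only at $\bx$. Moreover, $\gr(\bx)$ is unchanged by an isotopy of the curves supported away from $\bx$ and $z$. Indeed, such an isotopy is induced by deforming $V$ in a collar of $\Sigma$, away from the balls, through fields transverse to the level sets.

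\subsection{The Heegaard diagram of an open book}\label{sec:ob}

Let $S$ be a compact oriented surface of genus $g\geq2$ with connected boundary, and let $\varphi$ be a diffeomorphism of $S$ equal to the identity near $\partial S$. Suppose that $Y$ is obtained from $S\times[0,2\pi]$ by identifying $(x,2\pi)$ with $(\varphi(x),0)$ and collapsing $\partial S\times[0,2\pi]$ to the binding. We write $\theta$ for the second coordinate. Let $S_0\subset S$ be the complement of a collar of $\partial S$. We assume that $\varphi$ fixes $\partial S_0$ and is close to the identity on the collar.

The diagram used in~\cite[\S2.1]{cgh3} is a variant of that of Honda, Kazez and Mati\'c~\cite{hkm}. Its surface is $\Sigma=S\times\{0,\pi\}$, which has genus $2g$. We regard $S_0$ as the subset $S_0\times\{0\}$ of $\Sigma$, and let $S_1$ be the closure of its complement. Choose disjoint arcs $\ba=\{a_1,\dots,a_{2g}\}$, radial in the collar, which cut $S$ into a disk. The curve $\alpha_j$ is the boundary of the disk $a_j\times[0,\pi]$. The curve $\beta_j$ is the boundary of the disk $a_j\times[\pi,2\pi]$, moved by a small isotopy supported in the interior of $S_1$.

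The intersection points in $S_1$ are $y_j,y_j'\in\partial S_1$ and an interior point $y_j''$, all on $\alpha_j\cap\beta_j$. There are thin bigons from $y_j''$ to $y_j$ and to $y_j'$. The basepoint is $(z,\pi)$, for some $z\in S_0$ far from the arcs, and we also denote it by $z$.

As in~\cite{ramos}, this is regarded as a diagram of $-Y$ in which the $\beta$ curves belong to the critical points of index one. The rotation in $B_0$ is counterclockwise for the orientation of the page $S\times\{\pi\}$. This is the sense used in~\cite[\S3.2]{ramos}. It is the one for which the contact class has the grading of the contact structure, as in~\cite[Theorem 1.1(b)]{hr}.\footnote{For the open book of $S^3$ with disk pages, the two senses give the two Hopf fields, which are not homotopic. The counterclockwise one gives the Reeb field.}

\subsection{The ECH grading}\label{sec:ech}

Let $\xi$ be an oriented plane field on $Y$. Let $R$ be a vector field and $L$ an oriented link, both positively transverse to $\xi$. We say that a nonvanishing vector field $v$ \emph{reverses $R$ along $L$} if
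\begin{itemize}
\item $v$ is a negative multiple of $R$ exactly on $L$, and
\item along $L$, the derivative of the image of $v$ in $TY/\R R\cong\xi$ restricts to an orientation-reversing automorphism of $\xi$.
\end{itemize}
Such an automorphism has exactly one eigenline with positive eigenvalue, which we call the \emph{axis} of $v$. Given a trivialization $\tau$ of $\xi|_L$, let $\mu_\tau(v)$ be the number of counterclockwise half-turns made by the axis along $L$. Orientation-reversing automorphisms of $\C$ deformation retract onto the maps $w\mapsto u\bar w$ with $u\in\C^*$, and the axis of such a map is $\R\sqrt u$. Thus $\mu_\tau(v)$ is the winding number of $u$.

Hutchings~\cite[\S3.3]{ir} defines $P_\tau(L)\in\Vect(Y)$ by means of a field that equals $R$ outside a tubular neighborhood of $L$. Inside, in coordinates given by $\tau$, one can take
\[
-\cos(\pi|w|)\,R+\sin(\pi|w|)\,\bar w/|w|,\qquad |w|\le1.
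\]
This field reverses $R$ along $L$ and has $\mu_\tau=0$. Its class does not change if $\xi$ and $R$ are deformed, as long as $R$ and $L$ stay positively transverse to $\xi$.

Now let $\lambda$ be a contact form, with kernel $\xi$ and Reeb field $R$. The generators of the ECH complex are orbit sets $\gamma=\{(\gamma_k,m_k)\}$. Trivialize $\xi$ along the orbits by $\tau$, and let $\zeta$ be a union of braids, with $m_k$ strands $C^1$-close to $\gamma_k$. The grading of~\cite[\S3]{ir} is
\begin{equation}\label{eq:ech}
\gr(\gamma)=P_\tau(\zeta)-\wri_\tau(\zeta)+CZ^I_\tau(\gamma),
\end{equation}
where $\wri_\tau$ is the total writhe and $CZ^I_\tau(\gamma)=\sum_k\sum_{l=1}^{m_k}CZ_\tau(\gamma_k^l)$.

The form used in~\cite{cgh3} has Morse--Bott tori. As usual, a cycle is then read as a cycle for a sufficiently small nondegenerate perturbation, whose Conley--Zehnder indices are used both in~\eqref{eq:ech} and in~\eqref{eq:index} below. These two terms will cancel.

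\section{The isomorphism}\label{sec:iso}

\subsection{The definition of $\Phi$}\label{sec:phi}

We recall the topological part of the construction in~\cite[\S\S4--5]{cgh3}. The contact form $\lambda$ is adapted to the open book: its Reeb field crosses the interiors of the pages positively and runs positively along the binding. Let $N\subset Y$ be the mapping torus of $\varphi|_{S_0}$. With its ends truncated, the symplectic cobordism defining $\Phi$ is
\[
X=X'\cup(D^2\times S_1),\qquad X'=([-1,0]\times Y)\cup([0,1]\times N).
\]
Here $D^2\times\partial S_1$ is glued to the solid torus $(\{0\}\times\overline{Y\setminus N})\cup([0,1]\times\partial N)$.

The piece $[-1,0]\times Y$ is part of the symplectization of $\lambda$. The piece $[0,1]\times N$ and the adjacent part of $D^2\times S_1$ form a symplectic fibration over the annulus $[0,1]\times S^1$, with fiber $\Sigma$. Hence, up to homotopy, $TX|_{X'}$ is the complex bundle $\C\oplus\xi$ restricted from $[-1,1]\times Y$. Over $N$ we identify $\xi$ with the tangent planes of the pages.

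The upper boundary of $X$ is a $\Sigma$-bundle over the $\theta$-circle. It contains the chords $\bx\times[0,\pi]$ and the Lagrangian $\bal\times[\pi,2\pi]$, whose end at $\theta=2\pi$ is $\bbe\times\{0\}$. Let $Z$ be the union of the chords, the Lagrangian and $\{-1\}\times\gamma$. Let $H_2(X,\bx,\gamma)$ be the set of classes in $H_2(X,Z)$ whose boundary has multiplicity $1$ on each chord and $-m_k$ on $\gamma_k$. For such a class $A$, put
\[
n_z(A)=A\cdot(D^2\times\{z\}).
\]
This number is called $\mathcal F$ in~\cite{cgh3}. A fiber has $n_z([\Sigma])=1$.

Let $\tau$ be a trivialization of $\xi$ over $\gamma$, and of $T\Sigma$ over the rest of $Z$, which is tangent to $\bal$ along the Lagrangian. The ECH index (\cite[\S5.6]{cgh1}, \cite[\S5.2]{cgh3}) is
\begin{equation}\label{eq:index}
I(A)=c_\tau(A)+Q_\tau(A)+\mu_\tau(\bx)-CZ^I_\tau(\gamma)-2g.
\end{equation}
Its terms are as follows.
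\begin{itemize}
\item $c_\tau(A)$ is the first Chern number of $TX$ on $A$, relative to $\tau$ together with $\partial_\theta$ at the top and the Reeb field at the bottom.
\item $Q_\tau(A)$ is the relative self-intersection number. If $A$ is represented by a surface whose lower boundary is a union of braids $\zeta$ around $\gamma$, then the intersection number of this surface with a copy whose boundary is pushed off using $\tau$ is $Q_\tau(A)-\wri_\tau(\zeta)$; see~\cite[\S2.7]{ir}.
\item $\mu_\tau(\bx)$ is the number of counterclockwise half-turns, relative to $\tau$, of the line field that turns along each chord from $T\bbe$ to $T\bal$, counterclockwise and by less than $\pi$.
\end{itemize}
The index is additive when a Heegaard Floer class is glued to the top of $A$.

The isomorphism $\Phi$ is induced by a chain map $\Phi^+$. The coefficient of $\gamma$ in $\Phi^+([\bx,n])$ counts holomorphic curves in classes $A\in H_2(X,\bx,\gamma)$ with\footnote{The survey~\cite[\S5.2.2]{cghs} displays a sum over all $n_z(A)\le n$. Read literally, that is $\Phi^+$ composed with $1+U+U^2+\cdots$, which does not preserve even the relative grading.}
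\begin{equation}\label{eq:count}
I(A)=0\qquad\text{and}\qquad n_z(A)=n.
\end{equation}
We will use nothing else about these curves.

\subsection{An explicit representative of $\gr(\bx)$}\label{sec:rep}

Suppose that $\bx\subset S_0$. Joining the ends of the chords $\bx\times[0,\pi]$ by one arc in each disk $a_j\times[\pi,2\pi]$, transverse to the pages, we obtain a closed braid $L\subset Y$. The trivialization $\tau$ frames it.

\begin{lemma}\label{lem:rep}
For a suitable choice of the joining arcs, there are vector fields $R$ and $v$ with the following properties.
\begin{enumerate}
\item[(a)] $R$ is positively transverse to the interiors of the pages, and positively tangent to the binding and to $L$.
\item[(b)] $v$ represents $\gr(\bx)$ and reverses $R$ along $L$, with $\mu_\tau(v)=\mu_\tau(\bx)-2g$.
\end{enumerate}
\end{lemma}

Since $R$ is tangent to $L$, statement (b) does not depend on the plane field complementary to $R$.

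\begin{proof}
\emph{Step 1: Coordinates along $L$.}
Label the points of $\bx$ so that $x_j\in a_j$ and $x_{\sigma(j)}\in\varphi(a_j)$. Near each $x_j$ choose an oriented complex coordinate $w$ in which $\ba$ is the real axis and $\varphi(\ba)$ is the imaginary axis. Slide $x_j$ along $a_j$ to $\varphi^{-1}(x_{\sigma(j)})$ by an isotopy $k_\theta$ of $S$ that preserves each arc, is supported in the interior, and is the identity for $\theta\le\pi$.

The germ of $k_{2\pi}$ at $x_j$ can be any germ that preserves $a_j$ and the orientations of $a_j$ and $S$. So we can arrange that $\varphi k_{2\pi}$ is $w\mapsto\pm iw$, from the chart at $x_j$ to the chart at $x_{\sigma(j)}$. Reparametrizing the pages by $k_\theta$ replaces $\varphi$ by $\varphi k_{2\pi}$, and changes neither the chords nor the disks $a_j\times[\pi,2\pi]$. We may therefore assume that
\[
\varphi(w)=\pm iw\ \text{ near }\bx,\qquad L=\bx\times[0,2\pi].
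\]

\emph{Step 2: The gradient-like field.}
The arcs cut $S$ into a disk, so there are a metric and a Morse function $h:S\to[0,\infty)$, with gradient $G$, as follows. Near the binding, $(h,\theta)$ are polar coordinates on the normal disks and $G=\partial_h$. The critical points are a maximum at $z$ and saddles at the $x_j$, and the stable manifold of $x_j$ is $a_j$. Finally, $G=-\bar w$ near $x_j$, and $G=-w$ in an oriented coordinate near $z$, the metric being Euclidean in these charts.

We take
\[
f=h\sin\theta,\qquad V=p\,\partial_\theta+q\,G,
\]
where the function $p$ has the sign of $\cos\theta$, and $q$ has the sign of $\sin\theta$ for $0<\theta<2\pi$. In three places we prescribe $p$ and $q$.
\begin{itemize}
\item Near the binding, let $p=\cos\theta/h$ and $q=\sin\theta$. Then $V$ is a nonzero constant field on each normal disk.
\item On a thin ball $B_j$ around the arc $|\theta|\le\pi/2$ of $L$ through $(x_j,0)$, put $t=\sqrt2\,\theta/\pi$. Let $p\,\partial_\theta=(1-2t^2)\partial_t$, and let $q=1$ for $t\geq0$ and $q=-1$ for $t<0$. The map $w\mapsto\pm iw$ carries the field $-\bar w$ to $\bar w$, so $qG=-\bar w$ on both halves of $B_j$.
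\item On a thin ball $B_0$ around $\{z\}\times[\pi/2,3\pi/2]$, put $t=\sqrt2\,(\pi-\theta)/\pi$. Let $p\,\partial_\theta=(1-2t^2)\partial_t$ and $q=2t$.
\end{itemize}
Near any other point of the page $\theta=0$ we get a smooth field by taking $p=1$ and letting $q$ vanish to infinite order on that page. The sign conditions are convex, so a partition of unity gives a smooth field $V$ on $Y$. It has the form~\eqref{eq:models} on the balls.

The critical points of $f$ are $(z,3\pi/2)$, $(x_j,3\pi/2)$, $(x_j,\pi/2)$ and $(z,\pi/2)$, of indices $0$, $1$, $2$ and $3$. Away from them,
\[
df(V)=p\,h\cos\theta+q\,|G|^2\sin\theta>0.
\]
The function $f$ has a crease along the page $\theta=0$. This lies in the level set $\Sigma=f^{-1}(0)$, which is transverse to $V$, so it can be smoothed keeping $V$ gradient-like. The disks $a_j\times[0,\pi]$ are the stable disks of the points of index two, and the disks $a_j\times[\pi,2\pi]$ are the unstable disks of the points of index one. Thus $V$ induces the diagram of \S\ref{sec:ob}, up to an isotopy supported away from $\bx$ and $z$. By \S\ref{sec:hf}, it can be used to compute $\gr(\bx)$.

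\emph{Step 3: The field $v$.}
Let $T=-iG$ be the clockwise rotation of $G$ by a right angle. It is positively tangent to the binding, and it equals $i\bar w$ near $x_j$ and $iw$ near $z$. Hence
\[
V^\bx=p'\,\partial_\theta+q\,G+\chi\,T,
\]
where $p'=p$ outside the balls. On the axis of each ball $V^\bx=-\partial_t$. So $p'<0$ on all of $L$, and $p'>0$ on all of $\{z\}\times[0,2\pi]$.

Increase $\chi$ in a small neighborhood of the closed page $\theta=\pi$, to get a function $c\ge\chi$ that is positive on this page. Let $\eta\geq0$ be positive on the binding and supported near it. Define
\begin{equation}\label{eq:v}
v=p'\,\partial_\theta+q\,G+c\,T,\qquad R=\partial_\theta+\eta\,T.
\end{equation}
Then (a) holds. Off the binding, either $G=T=0$ or $\partial_\theta,G,T$ are linearly independent. On the binding, $V$ and $T$ are linearly independent. So increasing the coefficient of $T$ creates no zeros, and $[v]=\gr(\bx)$.

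Suppose that $v$ is a negative multiple of $R$ at some point. This point is not on the binding, where $v$ has a nonzero normal component. Since $c,\eta\ge0$, equation~\eqref{eq:v} gives $p'<0$ and $qG=cT=0$. Now $q$ vanishes only on the page $\theta=\pi$, where $c>0$, and at points of the page $\theta=0$ outside the balls, where $p'>0$. Therefore $G=0$, and as $p'<0$ the point lies on $L$. Conversely, $v$ is a negative multiple of $R$ at every point of $L$.

Near a strand $\{x_j\}\times[0,2\pi]$ we have
\[
v\equiv(-q+ic)\,\bar w\pmod R.
\]
As $\theta$ goes from $0$ to $2\pi$, the coefficient $-q+ic$ goes from $-1$ to $1$ in the closed upper half-plane, avoiding $0$. So $v$ reverses $R$ along $L$, and its axis makes a \emph{clockwise} quarter-turn from the imaginary axis to the real axis. The line field defining $\mu_\tau(\bx)$ makes a \emph{counterclockwise} quarter-turn between the same lines. We continue it over $[\pi,2\pi]$ as $T\ba$, which does not turn relative to $\tau$. The two line fields differ by one half-turn on each of the $2g$ strands, so $\mu_\tau(v)=\mu_\tau(\bx)-2g$.
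\end{proof}

\subsection{Proof that $\Phi$ preserves the grading}

The theorem will follow from the next formula. It extends~\cite[Proposition 3.1]{ramos}, which concerns the smaller cobordism used for the hat version.

\begin{proposition}\label{prop:main}
For every tuple $\bx$, every orbit set $\gamma$ and every $A\in H_2(X,\bx,\gamma)$,
\begin{equation}\label{eq:main}
\gr(\bx)+2n_z(A)=\gr(\gamma)+I(A).
\end{equation}
\end{proposition}

We use the Pontryagin--Thom construction in the following form, which is a variant of~\cite[Lemma 3.4]{ir}.

\begin{lemma}\label{lem:pt}
Suppose that $v_\pm$ reverses $R$ along $L_\pm$, with $L_+\neq\emptyset$, and let $\tau$ trivialize $\xi$ over $L_\pm$. Let $C\subset[-1,1]\times Y$ be a connected, oriented, properly embedded surface with normal bundle $\nu$ and with $\partial C=\{1\}\times L_+-\{-1\}\times L_-$. Then $[v_+]=[v_-]+m$, where
\[
m=c_1(\xi|_C,\tau)+c_1(\nu,\tau)+\mu_\tau(v_+)-\mu_\tau(v_-).
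\]
\end{lemma}

\begin{proof}
Stereographic projection from $R$ identifies the sphere bundle of $TY$ with the fiberwise one-point compactification of $\xi$. The fields $v_\pm$ become sections vanishing transversely on $L_\pm$, and their derivatives give an orientation-reversing isomorphism $\nu\to\xi$ over $\partial C$. If this isomorphism extends over $C$, then the Pontryagin--Thom collapse, which sends the complement of a tubular neighborhood of $C$ to $R$, gives a homotopy from $v_-$ to $v_+$.

Antilinear isomorphisms $\nu\to\xi$ are the nonvanishing sections of the complex line bundle $\nu\otimes\xi$. Our section has winding number $\mu_\tau(v_\pm)$ along $L_\pm$, so the obstruction to extending it is $m$. This proves the lemma when $m=0$.

In general, we modify $v_+$ near a short arc of $L_+$ by inserting full turns in the coefficient $u$ of its derivative $w\mapsto u\bar w$. A counterclockwise turn adds $1$ to $m$. It also adds a right-handed twist to the Pontryagin framing, since the solution of $u\bar w=1$ points along $u$, and so it adds $1$ to $[v_+]$. This reduces the lemma to the case $m=0$.
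\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $\bx$ contains $y_j''$, let $\bx'$ be obtained by replacing this point with $y_j$. The thin bigon from $\bx$ to $\bx'$ has index $1$ and misses $z$, so $\gr(\bx)=\gr(\bx')+1$. Subtracting it from $A$ gives a class in $H_2(X,\bx',\gamma)$ with the same $n_z$ and with index $I(A)-1$. So we may assume that $\bx\subset S_0$.

A fiber $\Sigma$ satisfies $\langle c_1(TX),[\Sigma]\rangle=2-4g$, $[\Sigma]\cdot[\Sigma]=0$ and $A\cdot[\Sigma]=2g$. Hence
\[
I(A+[\Sigma])=I(A)+(2-4g)+2\cdot2g=I(A)+2.
\]
Adding $[\Sigma]$ to $A$ thus adds $2$ to both sides of~\eqref{eq:main}, and we may also assume that $n_z(A)=0$.

By excising $X'$ and contracting the factor $D^2$, we find
\[
H_2(X,X'\cup Z)\cong H_2\bigl(S_1,\partial S_1\cup(\bal\cap S_1)\bigr)\cong\Z.
\]
The last isomorphism holds because $\bal$ cuts $S_1$ into a disk, and the composite is $n_z$. By the exact sequence of the triple $(X,X'\cup Z,Z)$, the class $A$ comes from $H_2(X',X'\cap Z)$. Therefore $c_\tau(A)$ and $Q_\tau(A)$ can be computed in $[-1,1]\times Y\supset X'$.

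Take $L$, $R$ and $v$ from Lemma~\ref{lem:rep}. Let $\kappa$ be a function that is positive off the binding and equals the squared radial coordinate near it. Following Giroux~\cite{giroux}, deform $\xi$ through the plane fields $\ker(\lambda+K\kappa\,d\theta)$ with $K\ge0$. The Reeb field stays positively transverse to them, and so do braids $\zeta$ close enough to $\gamma$. For large $K$ the field $R$ is also positively transverse, and we can then move the Reeb field linearly to $R$. By \S\ref{sec:ech}, the class $P_\tau(\zeta)$ is represented by a field that reverses $R$ along $\zeta$ and has $\mu_\tau=0$.

Slide the upper boundary of $A$ to $L$ within $\ba\times[\pi,2\pi]$, and move its lower boundary to $\zeta$. After resolving double points and joining components by tubes, we obtain a connected embedded representative $C\subset[-1,1]\times Y$. By the definitions in \S\ref{sec:phi},
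\[
c_1(\xi|_C,\tau)=c_\tau(A),\qquad c_1(\nu,\tau)=Q_\tau(A)-\wri_\tau(\zeta).
\]
Lemmas~\ref{lem:rep} and~\ref{lem:pt} now give
\[
\gr(\bx)=P_\tau(\zeta)+c_\tau(A)+Q_\tau(A)-\wri_\tau(\zeta)+\mu_\tau(\bx)-2g.
\]
By~\eqref{eq:ech} and~\eqref{eq:index}, the right-hand side is $\gr(\gamma)+I(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
If $\gamma$ appears in $\Phi^+([\bx,n])$, then some class $A\in H_2(X,\bx,\gamma)$ satisfies~\eqref{eq:count}. By Proposition~\ref{prop:main},
\[
\gr(\gamma)=\gr(\bx)+2n=\gr([\bx,n]).
\]
So $\Phi$ maps $HF^+_\rho(-Y)$ into $ECH_\rho(Y)$ for every $\rho$. Since $\Phi$ is an isomorphism between the direct sums, each of these maps is onto.
\end{proof}

\end{document}
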